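\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\de}{{\rm d}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}

\title[A short proof of time-fractional well-posedness]{A short proof of global well-posedness\\ for a time-fractional doubly nonlinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akagi, Sodini, and Stefanelli proved that a time-fractional parabolic equation with two maximal monotone graphs of arbitrary growth and a Lipschitz perturbation has a global weak solution, which is unique under further assumptions. We give a short and self-contained proof of their theorem. Existence follows from one approximation, solved by the contraction principle, one a-priori estimate, and one passage to the limit. Two of the original hypotheses turn out to be unnecessary: the higher integrability of the initial data and, for uniqueness, the convexity of the kernel.
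\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the inclusion
\begin{equation}\label{eq:0}
\partial_t\big(\kappa\ast(\alpha(u)-v_0)\big)-\Delta u+\beta(u)\ni g(x,t,u)
\end{equation}
in a bounded cylinder $Q:=\Omega\times(0,T)$, with $u=0$ on the lateral boundary. The convolution acts in time. For $\kappa(t)=t^{-\theta}/\Gamma(1-\theta)$, the first term is the Caputo derivative of order $\theta\in(0,1)$ of $\alpha(u)$, with initial value $v_0$. The maximal monotone graphs $\alpha$ and $\beta$ may be multivalued and of arbitrary growth, and $g$ is Lipschitz continuous and sublinear in $u$. Time-fractional Stefan, porous-medium, and obstacle problems have this form.

Equations with memory and monotone nonlinearities have a long history, see Barbu~\cite{Barbu} and Gripenberg~\cite{Gripenberg}. Entropy solutions of doubly nonlinear problems with memory are studied in~\cite{JW,SW}, fractional gradient flows in~\cite{Akagi19,AN}, and equations of porous-medium type in~\cite{KK,WWZ}. The well-posedness of \eqref{eq:0} is due to Akagi--Sodini--Stefanelli~\cite[Theorem~2.1]{ASS}, and we know of no other proof in this generality.

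The existence proof in~\cite{ASS} has three levels of approximation: Yosida regularization of $\alpha$ and $\beta$, addition of a multiple of the identity to $\alpha$, and a Galerkin scheme, solved by the theory of~\cite{Akagi19}. Nonlinear functions of $u$ are not admissible Galerkin test functions, so the estimates come in two rounds, separated by a limit. The argument also uses initial data adapted to the jumps of $\alpha$, Mosco and graph convergence, the Aubin--Lions lemma, a strong convergence theorem of Visintin~\cite{Visintin}, and an $L^q$ estimate of $\beta(u)$ with $q>2$.

We avoid this machinery by three observations. First, if $\alpha^{-1}$, $\beta$, and \emph{the Laplacian itself} are replaced by their Yosida approximations, with one parameter, then \eqref{eq:0} becomes a Volterra equation with Lipschitz right-hand side. The contraction principle solves it, and the approximate initial value is just $v_0+\eps u_0$, where $v_0\in\alpha(u_0)$. Second, the regularized Laplacian has the right sign against every monotone graph through the origin. A single test, essentially by $\alpha(u)+u+\beta(u)$, therefore gives all the bounds. Third, Egorov's theorem identifies the limit of $\beta(u)$ from an $L^2$ bound alone. No $L^q$ estimate is needed, and square-integrable initial data suffice.

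The simplification lies in this arrangement, and the individual tools are known. From~\cite{ASS} we keep the idea of testing by $u$, $\alpha(u)$, and a function of $\beta(u)$, and the order in which the nonlinear terms are identified. Our regularization of $\alpha$ is also one of the two used there. Lemma~\ref{lem:sign} is a form of an inequality of Br\'ezis--Strauss~\cite{BS}, and combining such sign conditions with Yosida approximations is a classical way of handling two unbounded operators~\cite{Barbu,Brezis}. For linear time-fractional equations, the Yosida approximation replaces the Galerkin method in~\cite{CGY}. Lemma~\ref{lem:chain} is the nonlocal chain-rule inequality, see~\cite{Akagi19,AN,KSVZ,LL,Zacher}. Our compactness step is an elementary substitute for the criteria in~\cite{LL,WWZ}, and deducing pointwise convergence from strict monotonicity goes back to Leray--Lions~\cite{LerayLions}. We prove all of these steps and quote only textbook facts.

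For uniqueness we shorten the argument of~\cite{ASS}. The positivity it requires follows from the chain rule, so $\kappa$ need not be convex.

Section~\ref{sec:main} contains the setting, the two lemmas, and the statement of Theorem~\ref{thm:main}. Sections~\ref{sec:uniqueness} and~\ref{sec:existence} treat uniqueness and existence, respectively.

\section{Main result}\label{sec:main}

\subsection{Functional analytic framework}

Throughout, we assume the following.
\begin{itemize}
\item[(A0)] $\Omega\subset\R^n$ is nonempty, open, and bounded, and $0<T<\infty$.
\end{itemize}
Let $H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $V:=H^1_0(\Omega)$, with norm $\|u\|_V:=\|\nabla u\|$. We identify $V\subset H\subset V^*$, write $\la\cdot,\cdot\ra$ for the duality, and define $A:V\to V^*$ by $\la Au,y\ra:=\int_\Omega\nabla u\cdot\nabla y\,\de x$. The norm of $L^2(Q)=L^2(0,T;H)$ is denoted by $\|\cdot\|_Q$.

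Let $(e_i)\subset V$ be an orthonormal basis of $H$ with $Ae_i=\lambda_ie_i$ and $0<\lambda_i\nearrow\infty$. The orthogonal projection $\pi_m$ of $H$ onto the span of $e_1,\dots,e_m$ satisfies
\begin{equation}\label{eq:tail}
\|u-\pi_mu\|\le\lambda_{m+1}^{-1/2}\|u\|_V\quad\forall u\in V.
\end{equation}

\subsection{Maximal monotone operators}

Let $\gamma:\R\to2^\R$ be maximal monotone with $0\in\gamma(0)$. We use the following standard facts~\cite[Chapter~II, in particular Propositions~2.5 and~2.6]{Brezis}. The domain $D(\gamma)$ is an interval. For $\eps>0$, the Yosida approximation $\gamma_\eps:\R\to\R$ is characterized by
\begin{equation}\label{eq:yosida}
s=\gamma_\eps(r)\quad\Longleftrightarrow\quad s\in\gamma(r-\eps s).
\end{equation}
It is nondecreasing and Lipschitz continuous, $\gamma_\eps(0)=0$, and $|\gamma_\eps(r)|\le|s|$ whenever $s\in\gamma(r)$. Finally, if $S\subset Q$ is measurable, $a_j\weakto a$ and $b_j\weakto b$ in $L^2(S)$, and $b_j\in\gamma(a_j)$ a.e.~in $S$, then
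\begin{equation}\label{eq:minty}
\int_S(b_j-b)(a_j-a)\,\de x\,\de t\to0\quad\Longrightarrow\quad b\in\gamma(a)\ \text{ a.e.~in }S.
\end{equation}

For $u\in H$, let $J_\eps u\in V$ be the Lax--Milgram solution of $J_\eps u+\eps AJ_\eps u=u$, and set
\[
A_\eps u:=AJ_\eps u=\eps^{-1}(u-J_\eps u).
\]
The linear operators $J_\eps:H\to V$ and $A_\eps:H\to H$ are bounded. Splitting $u=J_\eps u+(u-J_\eps u)$ gives
\begin{equation}\label{eq:Aeps}
(A_\eps u,u)=\|J_\eps u\|_V^2+\eps^{-1}\|u-J_\eps u\|^2.
\end{equation}

\begin{lemma}[Sign condition]\label{lem:sign}
Let $\gamma$ be as above. If $u,y\in H$ and $y\in\gamma(u)$ a.e.~in $\Omega$, then $(A_\eps u,y)\ge0$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ is a Lipschitz function. Then $\gamma(J_\eps u)\in V$ and, since $A_\eps u$ has the sign of $u-J_\eps u$,
\[
(A_\eps u,\gamma(u))\ge(A_\eps u,\gamma(J_\eps u))=\int_\Omega\gamma'(J_\eps u)\,|\nabla J_\eps u|^2\,\de x\ge0.
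\]
In general, \eqref{eq:yosida} gives $y=\gamma_\delta(u+\delta y)$ for all $\delta>0$. Hence $(A_\eps(u+\delta y),y)\ge0$ by the first case, and we let $\delta\to0$.
\end{proof}

\subsection{Convolution}\label{sec:convolution}

For $a\in L^1(0,T)$ and $b\in L^p(0,T;X)$, with $X$ a Banach space and $1\le p\le\infty$, let $(a\ast b)(t):=\int_0^ta(t-s)b(s)\,\de s$. Young's inequality reads
\begin{equation}\label{eq:young}
\|a\ast b\|_{L^p(0,t;X)}\le\|a\|_{L^1(0,t)}\|b\|_{L^p(0,t;X)}\quad\forall t\in(0,T].
\end{equation}
The operator $b\mapsto a\ast b$ is compact in $L^2(0,T)$. Indeed, it is Hilbert--Schmidt if $a$ is bounded, and by \eqref{eq:young} it is a norm limit of such operators in general.

\subsection{Setting of the problem}

Our remaining assumptions are these.
\begin{itemize}\setlength{\itemsep}{1.5mm}
\item[(A1)] $\kappa,\ell\in L^1(0,T)$ are nonnegative, $\kappa$ is nonincreasing, and $\ell\ast\kappa\equiv1$.
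\item[(A2)] $\alpha:\R\to2^\R$ is maximal monotone, its potential is strictly convex, and $0\in\alpha(0)$.
\item[(A3)] $\beta:\R\to2^\R$ is maximal monotone and $0\in\beta(0)$.
\item[(A4)] $g:Q\times\R\to\R$ is a Carath\'eodory function and, for some $\Lambda_g>0$ and $q>2$, a.e.~$(x,t)\in Q$, and all $r,s\in\R$,
\[
|g(x,t,r)-g(x,t,s)|\le\Lambda_g|r-s|,\qquad|g(x,t,r)|\le\Lambda_g(1+|r|^{2/q}).
\]
\item[(A5)] $u_0,v_0,w_0\in H$ satisfy $v_0\in\alpha(u_0)$ and $w_0\in\beta(u_0)$ a.e.~in $\Omega$.
\end{itemize}
We write $G(u)(x,t):=g(x,t,u(x,t))$, so that $G$ maps $L^2(Q)$ into itself. Strict convexity is used only in the form $s_1<s_2$ whenever $s_i\in\alpha(r_i)$ and $r_1<r_2$.

Conditions (A0)--(A5) follow from those of~\cite{ASS}, where in addition $\Omega$ is a Lipschitz domain, $\ell$ is nonincreasing, and $v_0,w_0\in L^{2q-2}(\Omega)$. The normalization $0\in\alpha(0)\cap\beta(0)$ is a standing assumption in~\cite[Section~2.4]{ASS} as well. If merely $0\in D(\alpha)\cap D(\beta)$, one reduces to it by subtracting an element of $\alpha(0)$ from $\alpha$ and $v_0$, and an element of $\beta(0)$ from $\beta$, $w_0$, and $g$. It cannot be omitted altogether, since a translation in $u$ changes the boundary condition: if $D(\beta)=[1,2]$, no element of $V$ takes its values in $D(\beta)$.

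We work with the equation in integral form. For $v\in L^2(Q)$ and $f\in L^2(0,T;V^*)$,
\begin{equation}\label{eq:volterra}
\kappa\ast(v-v_0)=1\ast f\quad\Longleftrightarrow\quad v=v_0+\ell\ast f.
\end{equation}
To go from left to right, convolve with $\ell$ and differentiate. For the converse, convolve with $\kappa$. The identity on the left says exactly that $\kappa\ast(v-v_0)$ belongs to $W^{1,2}(0,T;V^*)$, vanishes at $t=0$, and has derivative $f$.

\begin{lemma}[Chain-rule inequality]\label{lem:chain}
Let $\phi:\R\to\R$ be nondecreasing and Lipschitz continuous, and set $\psi(y):=\int_\Omega\int_0^{y(x)}\phi(r)\,\de r\,\de x$ for $y\in H$. If $z=z_0+\ell\ast f$ with $z_0\in H$ and $f\in L^2(Q)$, then
\begin{equation}\label{eq:chain}
\psi(z)\le\psi(z_0)+\ell\ast(f,\phi(z))\quad\text{a.e.~in }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
The functional $\psi$ is convex and of class $C^1$ on $H$, with Lipschitz gradient $y\mapsto\phi(y)$. By \eqref{eq:young}, both sides of \eqref{eq:chain} depend continuously in $L^1(0,T)$ on $f\in L^2(Q)$, so we may assume $f\in C_c^1((0,T);H)$. Then $z\in C^1([0,T];H)$, $z(0)=z_0$, and $z'=\ell\ast f'$, whence $\kappa\ast z'=f$.

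Fix $t\in(0,T)$ and, for $s\in[0,t]$, put
\[
d(s):=\psi(z(t-s))-\psi(z(t))-\big(z(t-s)-z(t),\phi(z(t))\big).
\]
Then $d(0)=0$, and $d\ge0$ by convexity. As $\kappa$ is nonincreasing, for each $\rho>0$ the set $\{s\in(0,t):\kappa(s)>\rho\}$ is an interval with endpoints $0$ and $s_\rho\in[0,t]$. By Fubini's theorem,
\[
\big(f(t),\phi(z(t))\big)-\big(\kappa\ast(\psi\circ z)'\big)(t)=\int_0^t\kappa(s)\,d'(s)\,\de s=\int_0^\infty d(s_\rho)\,\de\rho\ge0.
\]
Convolving with $\ell\ge0$ and using $\ell\ast\kappa\equiv1$, we obtain \eqref{eq:chain}.
\end{proof}

Taking $\phi=\id$ and $z_0=0$ in \eqref{eq:chain} and convolving with $\kappa$, we find in particular
\begin{equation}\label{eq:positive}
\int_0^t(\ell\ast f,f)\,\de s\ge0\quad\forall f\in L^2(Q),\ \forall t\in[0,T].
\end{equation}

The following statement contains~\cite[Theorem~2.1]{ASS}.

\begin{theorem}[Well-posedness]\label{thm:main}
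Assume {\rm(A0)--(A5)}. Then there is $(u,v,w)\in L^2(0,T;V\times H\times H)$ with $\kappa\ast(v-v_0)\in W^{1,2}(0,T;V^*)$, $(\kappa\ast(v-v_0))(0)=0$, and
\begin{align}
&\partial_t(\kappa\ast(v-v_0))+Au+w=G(u)\quad\text{in }V^*,\ \text{a.e.~in }(0,T),\label{eq:equation}\\
&v\in\alpha(u),\quad w\in\beta(u)\quad\text{a.e.~in }Q.\label{eq:inclusions}
\end{align}
If $\alpha$ is strongly monotone and $\beta$ is single-valued and Lipschitz continuous, there is only one such triplet.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}: uniqueness}\label{sec:uniqueness}

Let $C_\alpha>0$ be such that $(s_1-s_2)(r_1-r_2)\ge C_\alpha|r_1-r_2|^2$ for $s_i\in\alpha(r_i)$, and let $\Lambda$ be the sum of $\Lambda_g$ and the Lipschitz constant of $\beta$. Given two solutions $(u_i,v_i,w_i)$, set
\[
\tilde u:=u_1-u_2,\quad\tilde v:=v_1-v_2,\quad h:=G(u_1)-G(u_2)-w_1+w_2.
\]
Then $|h|\le\Lambda|\tilde u|$ a.e.~in $Q$, and \eqref{eq:volterra} gives
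\begin{equation}\label{eq:difference}
\tilde v+\ell\ast A\tilde u=\ell\ast h.
\end{equation}
Let $t_0\in[0,T]$ be the largest time such that $\tilde u=0$ a.e.~in $\Omega\times(0,t_0)$, and suppose that $t_0<T$. Test \eqref{eq:difference} by $\tilde u$ and integrate over $(0,t)$, with $t\in(t_0,T)$. The term containing $A$ is nonnegative, by \eqref{eq:positive} applied to each $\partial_{x_i}\tilde u$. Since $h$ vanishes before $t_0$, Young's inequality on $(t_0,t)$ yields
\[
C_\alpha\int_0^t\|\tilde u\|^2\,\de s\le\int_0^t(\ell\ast h,\tilde u)\,\de s\le\Lambda\|\ell\|_{L^1(0,t-t_0)}\int_0^t\|\tilde u\|^2\,\de s.
\]
The last integral is positive, so $C_\alpha\le\Lambda\|\ell\|_{L^1(0,t-t_0)}$. This is false for $t$ close to $t_0$. Hence $u_1=u_2$, and then $w_1=w_2$ and, by \eqref{eq:difference}, $v_1=v_2$.

\section{Proof of Theorem \ref{thm:main}: existence}\label{sec:existence}

In this section $\eps\in(0,1)$, and $C$ denotes constants depending on the data but not on $\eps$.

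\subsection{Regularization}

Let $\eta_\eps$ and $\beta_\eps$ be the Yosida approximations of the maximal monotone graphs $\eta:=\alpha^{-1}$ and $\beta$, and let $z_{0\eps}:=v_0+\eps u_0$. We look for $z_\eps\in L^2(Q)$ such that
\begin{equation}\label{eq:approx}
z_\eps=z_{0\eps}+\ell\ast f_\eps,
\end{equation}
where
\[
u_\eps:=\eta_\eps(z_\eps),\qquad w_\eps:=\beta_\eps(u_\eps),\qquad f_\eps:=G(u_\eps)-A_\eps u_\eps-w_\eps.
\]
For a.e.~$t$, the map $z_\eps(t)\mapsto f_\eps(t)$ is Lipschitz continuous in $H$, with a constant $L_\eps$ independent of $t$. Give $L^2(Q)$ the equivalent Bielecki norm $\|e^{-\sigma t}z\|_Q$. By \eqref{eq:young} and the identity $e^{-\sigma t}(\ell\ast f)=(e^{-\sigma t}\ell)\ast(e^{-\sigma t}f)$, the right-hand side of \eqref{eq:approx} is a Lipschitz function of $z_\eps$ with constant $L_\eps\int_0^Te^{-\sigma t}\ell(t)\,\de t$. This is less than $1$ for large $\sigma$, so the contraction principle provides a solution.

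Set $v_\eps:=z_\eps-\eps u_\eps$ and $\bar u_\eps:=J_\eps u_\eps$. By \eqref{eq:yosida} and (A5), almost everywhere we have
\begin{equation}\label{eq:graphs}
v_\eps\in\alpha(u_\eps),\qquad w_\eps\in\beta(u_\eps-\eps w_\eps),\qquad\eta_\eps(z_{0\eps})=u_0.
\end{equation}

\subsection{A-priori estimate}

We apply Lemma~\ref{lem:chain} to \eqref{eq:approx} with $\phi:=\id+\eta_\eps+\beta_\eps\circ\eta_\eps$, that is, we test by
\[
y_\eps:=\phi(z_\eps)=z_\eps+u_\eps+w_\eps.
\]
Since $\phi-\id$ is nondecreasing and vanishes at $0$, we have $\frac12\|z\|^2\le\psi(z)\le(\phi(z),z)$ for all $z\in H$. In particular, by \eqref{eq:graphs} and $|\beta_\eps(u_0)|\le|w_0|$,
\[
\psi(z_{0\eps})\le\big(\|z_{0\eps}\|+\|u_0\|+\|w_0\|\big)\|z_{0\eps}\|\le C.
\]
Lemma~\ref{lem:sign} shows that $A_\eps u_\eps$ has nonnegative scalar product with $u_\eps$, $v_\eps$, and $w_\eps$, hence also with $z_\eps=v_\eps+\eps u_\eps$. Moreover $w_\eps(z_\eps+u_\eps)\ge0$, both factors being nondecreasing functions of $z_\eps$ that vanish at $0$. Thus $(A_\eps u_\eps+w_\eps,y_\eps)\ge E_\eps$, where, by \eqref{eq:Aeps},
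\[
E_\eps:=(A_\eps u_\eps,u_\eps)+\|w_\eps\|^2=\|\bar u_\eps\|_V^2+\eps^{-1}\|u_\eps-\bar u_\eps\|^2+\|w_\eps\|^2.
\]
Inequality \eqref{eq:chain} now gives
\begin{equation}\label{eq:energy}
\tfrac12\|z_\eps\|^2+\ell\ast E_\eps\le C+\ell\ast\big(\|G(u_\eps)\|\,\|y_\eps\|\big)\quad\text{a.e.~in }(0,T).
\end{equation}
Both terms on the left are nonnegative. Integrating \eqref{eq:energy} over $(0,T)$ controls $\|z_\eps\|_Q^2$, and convolving it with $\kappa$ controls $\int_0^TE_\eps\,\de t$. Adding the results, we get
\[
N_\eps^2:=\|z_\eps\|_Q^2+\int_0^TE_\eps\,\de t\le C+C\|G(u_\eps)\|_Q\|y_\eps\|_Q.
\]
By Poincar\'e's inequality, $\|u_\eps\|_Q\le\|\bar u_\eps\|_Q+\|u_\eps-\bar u_\eps\|_Q\le CN_\eps$. Hence $\|y_\eps\|_Q\le CN_\eps$ and, by (A4) and H\"older's inequality, $\|G(u_\eps)\|_Q\le C(1+N_\eps^{2/q})$. Therefore $N_\eps^2\le C(1+N_\eps^{1+2/q})$. As $q>2$, this forces $N_\eps\le C$, that is,
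\begin{equation}\label{eq:bound}
\|z_\eps\|_Q+\|w_\eps\|_Q+\|\bar u_\eps\|_{L^2(0,T;V)}+\eps^{-1/2}\|u_\eps-\bar u_\eps\|_Q\le C.
\end{equation}
It follows that $u_\eps$ and $G(u_\eps)$ are bounded in $L^2(Q)$, and that $f_\eps=G(u_\eps)-A\bar u_\eps-w_\eps$ is bounded in $L^2(0,T;V^*)$.

\subsection{Passage to the limit as \texorpdfstring{$\eps\to0$}{epsilon tends to 0}}

By \eqref{eq:bound}, the differences $u_\eps-\bar u_\eps$ and $z_\eps-v_\eps=\eps u_\eps$ tend to $0$ strongly in $L^2(Q)$. Along a sequence $\eps\to0$ we thus have
\begin{gather*}
\bar u_\eps\weakto u\ \text{ in }L^2(0,T;V),\qquad f_\eps\weakto f\ \text{ in }L^2(0,T;V^*),\\
u_\eps\weakto u,\quad z_\eps\weakto v,\quad v_\eps\weakto v,\quad w_\eps\weakto w\quad\text{in }L^2(Q).
\end{gather*}
The linear relation \eqref{eq:approx} passes to the limit and gives
\begin{equation}\label{eq:limit}
v=v_0+\ell\ast f.
\end{equation}

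\smallskip\noindent\emph{Identification of $v$.}
Convolution with $\ell$ is compact in $L^2(0,T)$, see Section~\ref{sec:convolution}. Hence, for each $i$,
\[
(z_\eps-v,e_i)=\eps(u_0,e_i)+\ell\ast\la f_\eps-f,e_i\ra\to0\quad\text{strongly in }L^2(0,T),
\]
and so $\|\pi_m(z_\eps-v)\|_Q\to0$ for each $m$. Splitting $\bar u_\eps-u$ by means of $\pi_m$ and using \eqref{eq:tail} and \eqref{eq:bound}, we have
\[
\bigg|\int_0^T(z_\eps-v,\bar u_\eps-u)\,\de t\bigg|\le C\|\pi_m(z_\eps-v)\|_Q+C\lambda_{m+1}^{-1/2}.
\]
Letting $\eps\to0$ and then $m\to\infty$, we see that the left-hand side tends to $0$. We may replace $z_\eps$ and $\bar u_\eps$ by $v_\eps$ and $u_\eps$, since the differences tend to $0$ strongly. Thus
\begin{equation}\label{eq:product}
\int_Q(v_\eps-v)(u_\eps-u)\,\de x\,\de t\to0,
\end{equation}
and $v\in\alpha(u)$ a.e.~in $Q$ by \eqref{eq:minty} and \eqref{eq:graphs}.

\smallskip\noindent\emph{Pointwise convergence of $u_\eps$.}
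The integrand in \eqref{eq:product} is now known to be nonnegative, so it tends to $0$ a.e.~along a subsequence. Fix a point of $Q$ at which this convergence and the inclusions $v_\eps\in\alpha(u_\eps)$, $v\in\alpha(u)$ hold. Suppose that $u_\eps\ge u+2\delta$ there, for some $\delta>0$ and infinitely many $\eps$. As $D(\alpha)$ is an interval, we can pick $s\in\alpha(u+\delta)$. For these $\eps$, (A2) gives $v<s<v_\eps$, whence
\[
(v_\eps-v)(u_\eps-u)\ge2\delta(s-v)>0,
\]
a contradiction. The case $u_\eps\le u-2\delta$ is symmetric. Therefore $u_\eps\to u$ a.e.~in $Q$.

\smallskip\noindent\emph{Identification of $w$ and $f$.}
By Egorov's theorem, $u_\eps\to u$ uniformly on measurable sets $S\subset Q$ with $|Q\setminus S|$ arbitrarily small. For each such set, $u_\eps-\eps w_\eps\to u$ strongly and $w_\eps\weakto w$ weakly in $L^2(S)$. By \eqref{eq:minty} and \eqref{eq:graphs}, $w\in\beta(u)$ a.e.~in $S$, and hence a.e.~in $Q$. This proves \eqref{eq:inclusions}.

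Finally, $G(u_\eps)$ is bounded in $L^2(Q)$ and converges to $G(u)$ a.e., hence weakly. It follows that $f=G(u)-Au-w$. In view of \eqref{eq:volterra}, relation \eqref{eq:limit} is then equation \eqref{eq:equation}, together with the stated regularity and initial condition for $\kappa\ast(v-v_0)$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
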